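\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Closed walks and hypermatrices with symmetric spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov proved that the spectrum of a nonzero nonnegative symmetric
$r$-matrix is symmetric exactly when $r$ is even and the matrix is
odd-colorable. This note proves his theorem by counting closed walks in an
ordinary digraph. The proof starts from the definition and the degree of the
resultant. It needs no Perron--Frobenius theory, no diagonal similarity, and no
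splitting into components. It also characterizes all nonnegative $r$-matrices
with symmetric spectrum, whether they are symmetric or not.
\end{abstract}

\section{Introduction}

The quickest way to see that bipartite graphs are the graphs with symmetric
spectrum is to pass through a third property:\medskip

\emph{The spectrum of a graph is symmetric exactly when it has no closed walk
of odd length, and this happens exactly when the graph is bipartite.}\medskip

Our aim is to show that the same route works for hypermatrices.

Let $r\geq2$, and let $A$ be a cubical $r$-matrix of order $n$, that is, an
array of complex numbers $a_{i_1,\ldots,i_r}$ indexed by $[n]^r$. Its spectrum
is called \emph{symmetric} if $A$ and $-A$ have the same eigenvalues with the
same algebraic multiplicities. For even $r$, an \emph{odd-coloring} of $A$ is a
map $\varphi:[n]\rightarrow[r]$ such that
\[
\varphi(i_1)+\cdots+\varphi(i_r)\equiv r/2\pmod r
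\qquad\text{whenever }a_{i_1,\ldots,i_r}\neq0,
\]
and $A$ is \emph{odd-colorable} if it has one. In \cite{Nik17}, Nikiforov
settled a problem of Pearson and Zhang \cite{PeZh14} by proving the following
theorem:

\begin{theorem}
\label{main}Let $A\neq0$ be a nonnegative symmetric $r$-matrix. The spectrum of
$A$ is symmetric if and only if $r$ is even and $A$ is odd-colorable.
\end{theorem}

The condition $A\neq0$ is implicit in \cite{Nik17}: the zero matrix has
symmetric spectrum for every $r$, and is trivially odd-colorable for even $r$.

The proof in \cite{Nik17} rests on four earlier results about hypermatrices.
Sufficiency comes from Shao's theorem on diagonal similarity \cite{Sha13}. For
weakly irreducible matrices, necessity comes from the Perron--Frobenius theorem
\cite{CPZ08,FGH13} and from the theorems of Yang and Yang \cite{YaYa11} on
eigenvalues of maximum modulus. The general case then follows by removing
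components one at a time, with multiplicities controlled by the product formula
of Shao, Shan, and Zhang \cite{SSZ13}. Later, Fan, Huang, Bao, Zhuan-Sun, and
Li \cite{FHBZL19} extended the weakly irreducible case to other rotations of
the spectrum, again by Perron--Frobenius theory.

The proof below uses none of these four results, and treats all matrices at
once. The part of closed walks is played by \emph{balanced families} of edges.
We show that both conditions in Theorem \ref{main} say that no such family has
odd size. On the spectral side, the reason is that each coefficient of a power
sum of the eigenvalues counts closed walks in a digraph, where the required
walk can be found greedily. On the coloring side, we solve the congruences in
real numbers and round down.

Several ingredients have a history. Power sums of eigenvalues were studied in
\cite{CoDu12,HHLQ13} through a formula of Morozov and Shakirov \cite{MoSh11}.
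From that formula Shao, Qi, and Hu \cite{SQH15} derived an expansion over
Eulerian digraphs, which implies our Proposition \ref{signs}; see also the
Euler rootings of Clark and Cooper \cite{ClCo21}. Spectral symmetry is
expressed by vanishing power sums in \cite{SQH15,FHBZL19}, and \cite{SQH15}
deduces a sufficient condition in this way. We avoid these formulas by using a
classical matrix of Macaulay \cite{Mac02}. Its digraph is a version of the
chip-firing game that Bao, Fan, Wang, and Zhu \cite{BFWZ20} used to compute
characteristic polynomials of starlike hypergraphs. What we add is the direct
argument in this digraph, and the passage from power sums back to a coloring.

Section \ref{HM} fixes notation and relates eigenvalues to closed walks.
Section \ref{OC} deals with odd-colorings, and Section \ref{OE} completes the
proof of Theorem \ref{main}. Two by-products are recorded in Section \ref{CR}.

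\section{\label{HM}Hypermatrices and their spectra}

Throughout, $m:=r-1$. A matrix is \emph{symmetric} if permuting the indices of
an entry does not change its value. The members of $[n]^r$ are called
\emph{tuples}. The \emph{root} of a tuple $e=(i_1,\ldots,i_r)$ is $i_1$, and
$e$ is an \emph{edge} of $A$ if $a_e\neq0$. Writing
$\mathbf{u}_1,\ldots,\mathbf{u}_n$ for the standard basis of $\mathbb{Z}^n$,
set
\[
\mathbf{v}(e):=\mathbf{u}_{i_1}+\cdots+\mathbf{u}_{i_r}-r\mathbf{u}_{i_1}.
\]
The entries of $\mathbf{v}(e)$ add up to zero. The entry at the root is at
least $-m$, and all the others are nonnegative. A \emph{family} is a nonempty
finite multiset $C$ of tuples; its size $|C|$ is counted with multiplicity.

We need two textbook facts about $n$ forms $F_1,\ldots,F_n$ of degree $m$ in
$x_1,\ldots,x_n$ (see \cite{CLO05}, Ch.~3, Theorems 2.3 and 3.1):\medskip

\emph{There is a unique polynomial $\Res$ in the coefficients of the forms that
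is irreducible over $\mathbb{C}$, vanishes exactly when the forms have a common
zero $\mathbf{x}\neq0$ in $\mathbb{C}^n$, and satisfies
$\Res(x_1^m,\ldots,x_n^m)=1$.}

\emph{For each $k$, this polynomial is homogeneous of degree $m^{n-1}$ in the
coefficients of $F_k$.}\medskip

As in \cite{Qi05,HHLQ13}, the \emph{characteristic polynomial} of $A$ is
$\phi_A(\lambda):=\Res(F_1,\ldots,F_n)$, where
\begin{equation}
F_k:=\lambda x_k^m-\sum_{i_2,\ldots,i_r}a_{k,i_2,\ldots,i_r}x_{i_2}\cdots
x_{i_r},\qquad k=1,\ldots,n. \label{forms}
\end{equation}
Its zeros are the \emph{eigenvalues} of $A$, and their multiset is the
\emph{spectrum}. By the uniqueness of $\Res$, renumbering $[n]$ does not change
$\phi_A$.

Write $p_d(A)$ for the sum of the $d$th powers of the eigenvalues, and regard
all $n^r$ entries $a_e$ as independent variables. The polynomial $\phi_A$ is
monic in $\lambda$, and homogeneous in $\lambda$ and the entries together.
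Hence Newton's identities show that for $d\geq1$,
\begin{equation}
p_d(A)=\sum_{|C|=d}w(C)\prod_{e\in C}a_e, \label{pd}
\end{equation}
where the sum is over families and the numbers $w(C)$ do not depend on $A$.

\subsection{Macaulay's digraph}

Let $S$ be the set of vectors $\alpha=(\alpha_1,\ldots,\alpha_n)$ of
nonnegative integers with sum $n(m-1)+1$. Every $\alpha\in S$ has an entry
$\alpha_k\geq m$; let $k(\alpha)$ be the least such $k$. Define a digraph $D$
on $S$, with loops and parallel arcs allowed, by drawing an arc
\[
\alpha\longrightarrow\alpha+\mathbf{v}(e)\qquad\text{with label }e
\]
for every $\alpha\in S$ and every tuple $e$ with root $k(\alpha)$. Give this
arc the weight $a_e$, and let $M$ be the weighted adjacency matrix of $D$. For
$r=2$, the set $S$ is the standard basis and $M=A$.

The next statement follows from Macaulay's factorization of a determinant
(\cite{Mac02}; \cite{CLO05}, Ch.~3, \S4), whose proof we include.

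\begin{proposition}
\label{walks}If some member of a family $C$ has root $n$, then $w(C)$ is the
number of closed walks in $D$ whose multiset of labels is $C$.
\end{proposition}

\begin{proof}
For arbitrary forms $F_1,\ldots,F_n$ of degree $m$, let $\Delta$ be the
determinant of the $S\times S$ matrix whose $(\alpha,\beta)$ entry is the
coefficient of $\mathbf{x}^\beta:=x_1^{\beta_1}\cdots x_n^{\beta_n}$ in
$\mathbf{x}^\alpha x_k^{-m}F_k$, where $k=k(\alpha)$. A common zero
$\mathbf{x}\neq0$ of the forms gives the nonzero vector
$(\mathbf{x}^\beta)_{\beta\in S}$ in the kernel of this matrix. Since $\Res$ is
irreducible, it divides $\Delta$ by the Nullstellensatz. Only $m^{n-1}$ rows
involve $F_n$, namely those with $\alpha_1,\ldots,\alpha_{n-1}<m$. As $\Res$
already has degree $m^{n-1}$ in the coefficients of $F_n$, the quotient
$\Delta/\Res$ does not involve them.

For the forms (\ref{forms}) the matrix is $\lambda I-M$. Thus,
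\[
\det(\lambda I-M)=\phi_A(\lambda)\psi(\lambda),
\]
where $\psi$ is monic in $\lambda$ and involves no $a_e$ with root $n$. The
difference $\tr M^d-p_d(A)$ is a power sum of the zeros of $\psi$, so it
involves no such $a_e$ either. Hence $w(C)$ is the coefficient of
$\prod_{e\in C}a_e$ in $\tr M^{|C|}$, which is the stated number of walks.
\end{proof}

\section{\label{OC}Odd-colorings and balanced families}

Call a family $C$ \emph{balanced} if $\sum_{e\in C}\mathbf{v}(e)=0$. For $r=2$,
this says that $C$ is a multiset of arcs with equal indegree and outdegree at
every vertex. For any $r$, the $r$ cyclic shifts of a tuple form a balanced
family, an example used also in \cite{SQH15}.

Here is the analog of the fact that a graph is bipartite exactly when it has no
odd closed walk.

\begin{proposition}
\label{color}For a symmetric $r$-matrix $A\neq0$, the following are equivalent:

(a) every balanced family of edges of $A$ has even size;

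(b) there is $\mathbf{t}\in\mathbb{R}^n$ such that
$\langle\mathbf{t},\mathbf{v}(e)\rangle\equiv r/2\pmod r$ for every edge $e$;

(c) $r$ is even and $A$ is odd-colorable.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). The cyclic shifts of an edge $e$ form a balanced family of
$r$ edges. Hence $r$ is even, and $-\mathbf{v}(e)$ is the sum of the vectors of
an odd number of edges. Substituting these sums for the negative terms in any
relation $\pm\mathbf{v}(e_1)\pm\cdots\pm\mathbf{v}(e_d)=0$ among edges, we see
from (a) that $d$ is even. Therefore $\mathbf{v}(e)\mapsto r/2$ defines a
homomorphism to $\mathbb{R}/r\mathbb{Z}$ from the subgroup of $\mathbb{Z}^n$
generated by the vectors of the edges. Since $\mathbb{R}/r\mathbb{Z}$ is
divisible, the homomorphism extends to $\mathbb{Z}^n$. Let $t_k$ represent the
image of $\mathbf{u}_k$.

(b)$\Rightarrow$(c). Applying (b) to the cyclic shifts of an edge
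$(i_1,\ldots,i_r)$, we get
\[
t_{i_1}+\cdots+t_{i_r}-rt_{i_j}\equiv r/2\pmod r,\qquad j=1,\ldots,r.
\]
So $t_{i_1},\ldots,t_{i_r}$ have the same fractional part, and it cancels on
the left side. Thus
$\lfloor t_{i_1}\rfloor+\cdots+\lfloor t_{i_r}\rfloor\equiv r/2\pmod r$. Hence
$r$ is even, and $k\mapsto\lfloor t_k\rfloor$, reduced modulo $r$, is an
odd-coloring.

(c)$\Rightarrow$(a). An odd-coloring $\varphi$, viewed as a vector, satisfies
$\langle\varphi,\mathbf{v}(e)\rangle\equiv r/2\pmod r$ for every edge $e$.
Summing over a balanced family $C$ of edges gives $0\equiv|C|r/2\pmod r$, so
$|C|$ is even.
\end{proof}

\section{\label{OE}Balanced families and eigenvalues}

Call a balanced family \emph{minimal} if none of its proper subfamilies is
balanced. We show that such a family can be traversed in $D$, by the argument
familiar from Euler tours: a greedy walk can get stuck only where it began.

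\begin{proposition}
\label{signs}Every family $C$ satisfies $w(C)\geq0$. If $C$ is not balanced,
then $w(C)=0$. If $C$ is a minimal balanced family, then $w(C)>0$.
\end{proposition}

\begin{proof}
Renumber $[n]$ so that some member of $C$ has root $n$. The labels of a closed
walk form a balanced family, so the first two assertions follow from
Proposition \ref{walks}.

Let $C$ be a minimal balanced family. Start at $\alpha:=(m-1,\ldots,m-1,m)$ and
walk in $D$ for as long as possible, spending one member of $C$ as the label of
each step. Since $k(\alpha)=n$, at least one step is made. Suppose that the
walk stops at $\beta$, and let $k:=k(\beta)$. No unspent member has root $k$,
so the vectors of the unspent members have nonnegative $k$th entries. These
vectors add up to $\alpha-\beta$, because $C$ is balanced. Hence
\[
\alpha_k\geq\beta_k\geq m,
\]
which forces $k=n$. Now $\beta_n\leq\alpha_n$, and $\beta_j\leq m-1=\alpha_j$
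for $j<n$ by the definition of $k(\beta)$. As $\alpha$ and $\beta$ have the
same sum, they are equal. Thus the walk is closed, and by minimality it has
spent all of $C$. Proposition \ref{walks} gives $w(C)>0$.
\end{proof}

\begin{theorem}
\label{spec}A nonnegative cubical $r$-matrix $A$ has symmetric spectrum if and
only if every balanced family of edges of $A$ has even size.
\end{theorem}

\begin{proof}
The power sums determine the spectrum, and $p_d(-A)=(-1)^dp_d(A)$. So the
spectrum is symmetric if and only if $p_d(A)=0$ for all odd $d$. If every
balanced family of edges has even size, this holds by (\ref{pd}) and
Proposition \ref{signs}.

Otherwise, take a balanced family $C$ of edges of the least odd size $d$. It is
minimal, since a proper balanced subfamily has a balanced complement, and one
of the two would have odd size. By Proposition \ref{signs}, all terms in
(\ref{pd}) are nonnegative and the term of $C$ is positive. Hence $p_d(A)>0$.
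\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{spec} with the equivalence of (a) and (c) in Proposition
\ref{color}.
\end{proof}

Taking for $A$ the adjacency matrix of an $r$-uniform hypergraph, we recover
Nikiforov's answer to Pearson and Zhang:

\begin{corollary}
An $r$-uniform hypergraph with at least one edge, connected or not, has
symmetric spectrum exactly when $r$ is even and the hypergraph is
odd-colorable.
\end{corollary}

Neither the implication (c)$\Rightarrow$(a) nor the first half of the proof of
Theorem \ref{spec} uses that $A$ is symmetric or nonnegative. Thus we also
obtain sufficiency in the generality of \cite{Nik17}: \emph{every odd-colorable
complex $r$-matrix has symmetric spectrum.}

\subsection{Odd-colorings and the spectral radius}

Write $\rho(A)$ for the largest modulus of an eigenvalue of $A$. A symmetric
matrix is \emph{weakly irreducible} if for every partition of $[n]$ into two
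nonempty sets, some edge meets both. On the way to Theorem \ref{main},
Nikiforov showed that for such matrices a single eigenvalue decides the matter.
We did not need this statement, but for completeness we derive it from
Proposition \ref{color}. The method is the usual analysis of equality in the
triangle inequality, as in \cite{YaYa11} and in the treatment of real
eigenvectors in \cite{Nik17}.

\begin{theorem}
If $A\neq0$ is a weakly irreducible nonnegative symmetric $r$-matrix with
eigenvalue $-\rho(A)$, then $r$ is even and $A$ is odd-colorable.
\end{theorem}

\begin{proof}
Set $\rho:=\rho(A)$ and
$P(\mathbf{y}):=\sum a_{i_1,\ldots,i_r}y_{i_1}\cdots y_{i_r}$. Let $\eta>0$ be
the maximum of $P(\mathbf{y})/\sum y_k^r$ over nonzero $\mathbf{y}\geq0$. Every
maximizer $\mathbf{y}$ is positive. Indeed, otherwise some edge has exactly $j$
positions at which $\mathbf{y}$ vanishes, with $0<j<r$. Raising the zero
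entries to a small $\varepsilon>0$ adds at least $c\varepsilon^j$ to the
numerator, for a fixed $c>0$, and at most $n\varepsilon^r$ to the denominator,
so the ratio grows. A maximizer is therefore a critical point of the ratio,
that is, a common zero of the forms (\ref{forms}) with $\lambda=\eta$. Hence
$\eta\leq\rho$.

Since $-\rho$ is an eigenvalue, some $\mathbf{x}\neq0$ satisfies
\begin{equation}
-\rho x_k^r=\sum_{i_2,\ldots,i_r}a_{k,i_2,\ldots,i_r}x_kx_{i_2}\cdots x_{i_r},
\qquad k=1,\ldots,n. \label{eig}
\end{equation}
Taking moduli and summing, we get
$\rho\sum|x_k|^r\leq P(|x_1|,\ldots,|x_n|)\leq\eta\sum|x_k|^r$, so both
inequalities are equalities. By the second, no $x_k$ is zero. By the first,
every nonzero term on the right of (\ref{eig}) has the argument of $-x_k^r$.
Writing $2\pi t_k/r$ for the argument of $x_k$, we obtain condition (b) of
Proposition \ref{color}.
\end{proof}

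\section{\label{CR}Concluding remarks}

We end with two further consequences of the argument.

\textbf{Nonsymmetric matrices.} Symmetry enters the proof of Theorem \ref{main}
only through the fact that cyclic shifts of edges are edges, so this weaker
assumption suffices. Theorem \ref{spec} needs no such assumption. For example,
take the $3$-matrix of order six from \cite{Nik17} with $a_{k,k+1,k+2}=1$,
indices modulo $6$, and all other entries zero. A family containing the $k$th
edge $c_k$ times is balanced when $2c_k=c_{k-1}+c_{k-2}$ for all $k$. Looking
at a largest $c_k$, we see that all $c_k$ are then equal. Hence the spectrum is
symmetric, although $r$ is odd.

\textbf{Other rotations.} For $\ell\geq2$, the spectrum is invariant under
rotation by $2\pi/\ell$ exactly when $p_d(A)=0$ for all $d$ not divisible by
$\ell$. For nonnegative $A$, the proof of Theorem \ref{spec} shows that this
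happens exactly when $\ell$ divides the size of every balanced family of edges.
Proposition \ref{color} also holds with ``divisible by $\ell$'' for ``even''
and $r/\ell$ for $r/2$: count the terms of a relation with their signs, and use
$r-1\equiv-1\pmod\ell$. So a nonnegative symmetric $A\neq0$ has this invariance
if and only if $\ell$ divides $r$ and some map $[n]\rightarrow[r]$ sums to
$r/\ell$ modulo $r$ on every edge. For weakly irreducible matrices this is the
theorem of Fan et al.\ \cite{FHBZL19}.

\end{document}
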